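\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\SNR}{\mathrm{SNR}}
\newcommand{\tO}{\widetilde{\Omega}}
\newcommand{\eps}{\epsilon}
\allowdisplaybreaks

\begin{document}

\title{\bf A short proof of the optimality of cycle-count estimators and tests for reciprocal effects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The reciprocity parameter $\rho$ of the $p_1$ model can be estimated by the logarithm of a ratio of two quadrilateral counts. Feng, Jin, Tian and Yan introduced this estimator, computed its signal-to-noise ratio, and deduced optimality results for estimation and testing under severe degree heterogeneity. By their account, the analysis treats more than a hundred sums, and the supplement runs to about 150 pages.

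We give a self-contained proof in a few pages. The second moment of each term in the expansion of a count is bounded by a product with one factor for each corner of the quadrilateral. The factor is determined by whether arrows enter or leave that corner. One lemma with three cases therefore disposes of all remainder terms, in the counts and also in the variance estimator. For the risk bound, we split the nodes into three groups and apply Chebyshev's inequality in each, so no large-deviation inequality is needed.

The proof works under weaker assumptions than the original. It also shows that two side assertions about constants, and one endpoint of the minimax theorem, are incorrect as printed. We prove their sharp versions.
\end{abstract}

\section{Introduction}\label{sec:intro}

In many directed networks, a link from one node to another makes the return link more likely. The $p_1$ model of \citet{HL} separates this effect, called reciprocity, from the tendency of individual nodes to send or attract links. Let $A$ be the adjacency matrix of a directed network on $n$ nodes without loops. In the model, the dyads $(A_{ij},A_{ji})$, $i<j$, are independent, and for $x,y\in\{0,1\}$,
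\begin{equation}\label{model}
\PP(A_{ij}=x,\,A_{ji}=y)=K_{ij}\,(\mu_i\nu_j)^x(\mu_j\nu_i)^y\lambda^{xy}.
\end{equation}
Here $\lambda=\exp(\rho)$, $\mu_i=\exp(\gamma/2+\alpha_i)$, $\nu_i=\exp(\gamma/2+\beta_i)$, and $K_{ij}$ makes the four probabilities add up to one. The parameter $\theta=(\rho,\gamma,\alpha,\beta)$ is identified by $\sum_i\alpha_i=\sum_i\beta_i=0$. Our lower bounds respect this normalization, and our other arguments do not use it.

\citet{FJTY}, henceforth FJTY, found two types of quadrilaterals whose expected counts have ratio exactly $\lambda$. They used them to define the logarithmic cycle-count ratio (LCR) estimator. Their theory has three parts.
\begin{itemize}
\setlength\itemsep{0em}
\item {\it Signal-to-noise ratio}. An asymptotic variance formula (their Theorem 1), which is the central result.
\item {\it Estimation}. Matching bounds on the mean squared error (their Theorems 2--4).
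\item {\it Testing}. A normal limit and a consistent variance estimator (their Theorems 5--6).
\end{itemize}
Our goal is a simple proof of all three. We first review the earlier work.

First, the closest work is FJTY itself, and we know of no other proof of these results. As described in their Section 5, they expand each count into 15 terms, subdivide the variance of each term by index patterns, and estimate over 100 sums separately. The estimator, the tests, the variance formula and the identification of the dominant linear terms are all theirs. Term-by-term analyses of cycle counts appear earlier in \citet{JKL}.

Second, related ratio estimators are studied by \citet{JW} for a logistic block model, by \citet{FTY} for the $p_1$ model, and by \citet{FJTYb} for the $\beta$-model. \citet{Graham} removes node effects from a conditional likelihood by comparing configurations on four nodes. These papers concern other statistics.

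Last, approximating a subgraph count by the linear part of an orthogonal expansion is classical \citep{Hoeffding,NW,JN}. We use that expansion too. The classical limit theorems concern identically distributed variables, whereas here the node weights may have very different orders. The difficulty lies in comparing the terms under such heterogeneity.

\subsection{Corner costs: one bound for all terms}

A term of the expansion corresponds to a set $S$ of sides of the quadrilateral. We bound its normalized second moment by a product of {\it costs}, one for each corner touched by $S$. A corner where a directed path starts costs at most a number $q$, and a corner where it ends costs at most a number $p$. Every path has a start and an end, and $pq$ is already within the target rate. Any third corner costs $o(1)$, so every term with two or more sides is negligible. Factoring sums over nodes is routine in degree-corrected models. What we add is a way to do it once for all $S$.

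We have three contributions. (1) This argument (Lemma \ref{lem:cost}) replaces the term-by-term analysis, and it also proves consistency of the variance estimator. (2) We obtain the risk bound from second moments alone, using the standard device of repeating a trial on disjoint sets of nodes. (3) We remove several assumptions (Remarks 2 and 4). Beyond elementary probability, the only result we quote is Lindeberg's central limit theorem.

Our Theorems 1--6 are numbered as in FJTY and contain their statements, except for three side assertions that are false as printed. Remarks 1 and 3 give counterexamples to those, and the theorems give the sharp replacements.

{\bf Organization and notation}. Section \ref{sec:prelim} defines the statistics, Section \ref{sec:main} states the results, Section \ref{sec:proof} proves them, and Section \ref{sec:disc} concludes. The parameters may depend on $n$, and limits are taken as $n\to\infty$. The letters $c,C$ denote positive absolute constants whose values may change. We write $x\sim y$ if $x/y\to1$, and $x\asymp y$ if $x/y$ is bounded away from $0$ and $\infty$. Products and quotients of vectors are entrywise, and $(\cdot,\cdot)$ is the inner product.

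\section{Preliminary: The two quadrilaterals}\label{sec:prelim}

Let $\eta_i=\mu_i\nu_i$. For $i\ne j$, let $A^{xy}_{ij}$ be the indicator of $\{A_{ij}=x,A_{ji}=y\}$, let $\Omega_{ij}^{xy}$ be its mean, and let $W^{xy}_{ij}=A^{xy}_{ij}-\Omega^{xy}_{ij}$. By (\ref{model}), $\Omega^{xy}_{ij}=K_{ij}\tO^{xy}_{ij}\le\tO^{xy}_{ij}$, where for all $i,j$ we set
\[
\tO^{00}_{ij}=1,\qquad \tO^{10}_{ij}=\tO^{01}_{ji}=\mu_i\nu_j,\qquad \tO^{11}_{ij}=\lambda\eta_i\eta_j .
\]
With sums over distinct $i,j,k,\ell$, the two counts are
\[
Q_a=\sum A^{11}_{ij}A^{00}_{jk}A^{01}_{k\ell}A^{00}_{\ell i},\qquad
Q_b=\sum A^{10}_{ij}A^{10}_{jk}A^{00}_{k\ell}A^{10}_{\ell i}.
\]
Think of $i,j,k,\ell$ as sitting at the corners $1,2,3,4$ of a quadrilateral. Type $a$ has a {\it double edge} $1\leftrightarrow2$ and an {\it arrow} $4\to3$. Type $b$ has three arrows $4\to1\to2\to3$. We call these sides {\it drawn}, and the remaining sides, of type $00$, {\it blank}.

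The summand of $Q_b$ has mean
\begin{equation}\label{cancel}
K_{ij}K_{jk}K_{k\ell}K_{\ell i}\;\eta_i\eta_j\nu_k\mu_\ell,
\end{equation}
and the summand of $Q_a$ has $\lambda$ times this mean. This is the cancellation found by FJTY. It shows that $U_n=Q_a-\lambda Q_b$ has mean zero.

Let $\hat\lambda=Q_a/Q_b$ and $\hat\rho=\log\hat\lambda\in[-\infty,\infty]$, with $0/0=1$. The LCR estimator $\hat\rho^*$ is $\hat\rho$ truncated to $[-2\log n,2\log n]$. Its signal-to-noise ratio is $\SNR=\E Q_a/\sqrt{\Var(U_n)}$.

For $i\neq j$, with sums over distinct $k,\ell\notin\{i,j\}$, define
\begin{gather*}
r_{ij}=\sum\Omega^{00}_{jk}\Omega^{01}_{k\ell}\Omega^{00}_{\ell i},\qquad
s_{ij}=\sum\Omega^{00}_{jk}\Omega^{11}_{k\ell}\Omega^{00}_{\ell i},\\
t_{ij}=\sum\big(\Omega^{10}_{jk}\Omega^{10}_{k\ell}\Omega^{00}_{\ell i}
+\Omega^{00}_{jk}\Omega^{10}_{k\ell}\Omega^{10}_{\ell i}
+\Omega^{10}_{jk}\Omega^{00}_{k\ell}\Omega^{10}_{\ell i}\big).
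\end{gather*}
Define $\hat r_{ij},\hat s_{ij},\hat t_{ij}$ by replacing each $\Omega^{00}$ with $1$ and every other $\Omega^{xy}$ with $A^{xy}$. Finally, put
\[
V_n=\sum_{i\ne j}\big[2r_{ij}^2\Omega^{11}_{ij}+(s_{ij}-\lambda t_{ij})^2\Omega^{10}_{ij}\big],\qquad
\widehat V_n=\sum_{i\ne j}\big[2\hat r_{ij}^2A^{11}_{ij}+(\hat s_{ij}-\hat\lambda\hat t_{ij})^2A^{10}_{ij}\big].
\]

\section{Main results}\label{sec:main}

\subsection{Regularity conditions}

We abbreviate
\begin{gather*}
M=\|\mu\|_1,\quad N=\|\nu\|_1,\quad H=\|\eta\|_1,\quad m=\lambda H^2,\quad g=mMN,\quad \omega=\frac1{MN},\\
p=\frac{(\mu,\eta)}{H^2},\quad q=\frac{(\nu,\eta)}{H^2},\quad
\delta=\max\{\mu_{\max},\nu_{\max},\sqrt\lambda\,\eta_{\max}\}.
\end{gather*}
In this notation, the two rates in FJTY are
\[
r_n=\max\{1/m,\;pq\},\qquad r_n^-=\max\{1/m,\;\omega\}.
\]
Their two general conditions and their first specific condition read
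\[
\text{(G1)}\ \ \delta\to0,\qquad
\text{(G2)}\ \ m\to\infty,\ H\to\infty,\qquad
\text{(SP1)}\ \ \mu_{\max}\nu_{\max}/H^2=o(\sqrt{pq}).
\]
Case (S) means $mpq\to0$. Case (L) means that $mpq$ is bounded away from $0$, with subcases (L1), $mpq\asymp1$, and (L2), $mpq\to\infty$. FJTY also impose (SP2), that $M\asymp N$ in Case (L). We never need it.

The Cauchy--Schwarz inequality gives $H^2\le M(\nu,\eta)$ and $H^2\le N(\mu,\eta)$, so
\begin{equation}\label{basic}
1/M\le q\le\nu_{\max}/H,\qquad 1/N\le p\le\mu_{\max}/H .
\end{equation}
Under (G1)--(G2), therefore, $M,N\ge H\to\infty$ and $r_n^-\le r_n\to0$. For large $n$ we also have $H\le n$ and $m\le n^2$. Hence $m/n^2\le\lambda\le n^2/H^2$, and
\begin{equation}\label{range}
2\log n-|\rho|\to\infty .
\end{equation}

\subsection{The signal-to-noise ratio of the LCR estimator}

Let $\kappa=pq+3p/M+3q/N$ and $\sigma_n^2=2/m+\kappa-3\omega$.

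\begin{theorem}\label{thm:snr}
Under (G1)--(G2), the following hold.
\begin{itemize}
\item[(a)] $\E Q_a=\lambda\E Q_b\sim g=\lambda H^2MN$.
\item[(b)] $\Var(U_n)\sim V_n\sim g^2\sigma_n^2$. Written out,
\begin{align*}
g^2\sigma_n^2={}&2\lambda H^2M^2N^2+\lambda^2(\mu,\eta)(\nu,\eta)M^2N^2+3\lambda^2(\mu,\eta)H^2MN^2\\
&+3\lambda^2(\nu,\eta)H^2M^2N-3\lambda^2H^4MN .
\end{align*}
\item[(c)] $2/5-o(1)\le\Var(U_n)/[\Var(Q_a)+\Var(\lambda Q_b)]\le1+o(1)$, and
\[
\Var(U_n)\ \begin{cases}
\sim\Var(Q_a)\sim2g^2/m&\text{in Case (S)},\\
\asymp g^2/m&\text{in Case (L1)},\\
\sim\dfrac{\kappa-3\omega}{\kappa+2\omega}\,\Var(\lambda Q_b)\asymp g^2pq&\text{in Case (L2)}.
\end{cases}
\]
The fraction lies in $[4/9,1]$, and it tends to $1$ if and only if $\omega=o(pq)$.
\item[(d)] $r_n\le\sigma_n^2\le9r_n$, so $\SNR\asymp r_n^{-1/2}\to\infty$. If the $\alpha_i$ and $\beta_i$ are uniformly bounded, then $\SNR\asymp n\min\{\exp(\gamma/2),\exp(\gamma+\rho/2)\}$.
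\end{itemize}
\end{theorem}

{\bf Remark 1}. In part (c), FJTY state the constant $1/2$ in place of $2/5$, and they omit the fraction in Case (L2). Take $\mu_i=\nu_i=n^{-1/4}$ and $\lambda=n^{3/4}$. All their conditions hold, we are in Case (L2), and $\kappa=7\omega$. By (\ref{three}) below, which agrees with their own variance formulas, the variances of $Q_a$, $\lambda Q_b$ and $U_n$ are asymptotically in proportion $1:9:4$. So both $2/5$ and $4/9$ are attained. No rate is affected.

\subsection{Asymptotic optimality of the LCR estimator}

\begin{theorem}[Upper bound]\label{thm:ub}
Assume (G1)--(G2) and $r_n\log n\le1$. For large $n$,
\[
\E(\hat\rho^*-\rho)^2\le C\,\Var(U_n)/(\E Q_a)^2\le Cr_n .
\]
\end{theorem}

{\bf Remark 2}. FJTY assume (G1), (SP1), (SP2), $H/\log^2n\to\infty$ and $m/\log n\to\infty$. Since $pq\le1/H^2$ for large $n$, their assumptions imply $r_n\log n\to0$.

\begin{theorem}[Lower bound]\label{thm:lb}
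For every $\theta$ and $|h|\le1$, there is a parameter $\theta'$ with reciprocity $\rho+h$ and the same $\alpha,\beta$ such that
\[
1+\chi^2(\PP_{\theta'},\PP_\theta)\le\exp(Ch^2/r_n^-).
\]
Under (G1)--(G2), taking $h=\sqrt{r_n^-}$, every estimator of the reciprocity has mean squared error at least $cr_n^-$ at one of $\theta,\theta'$.
\end{theorem}

For the minimax statement, let $\Lambda=\log\log n$. Let $\Theta(\eps_n)$ be the set of $\theta$ with $r_n\le\eps_n$ and
\[
\min\Big\{\frac1\delta,\ \frac{H}{\log^2n},\ \sqrt{\frac{m}{\log n}},\ \frac{(\mu,\eta)(\nu,\eta)}{\mu_{\max}^2\nu_{\max}^2}\Big\}\ge\Lambda .
\]
FJTY further restrict this class by (SP2), and our proof covers both versions. Let $R_n^*$ be the minimax mean squared error over the class, and let $R_n(\hat\rho^*)$ be the worst-case mean squared error of $\hat\rho^*$.

\begin{theorem}[Optimality]\label{thm:minimax}
Let $(\Lambda/n)^2\le\eps_n\le1/(\Lambda^2\log n)$, and write $\eps_n=(1+\Delta_n)(\Lambda/n)^2$. For large $n$,
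\[
R_n^*\le R_n(\hat\rho^*)\le C\eps_n,\qquad
c\min\{\eps_n,\Delta_n^2\}\le R_n^*\le C\min\{\eps_n,\Delta_n^2\}.
\]
In particular, $R_n^*\asymp R_n(\hat\rho^*)\asymp\eps_n$ as soon as $\Delta_n\ge\Lambda/n$.
\end{theorem}

{\bf Remark 3}. FJTY state $R_n^*\asymp\eps_n$ on the whole range. At the left endpoint $\Delta_n=0$, the constraints defining the class determine $\rho$, so $R_n^*=0$. Theorem \ref{thm:minimax} shows that their statement is true exactly when $n\Delta_n/\Lambda$ is bounded away from zero.

\subsection{Variance estimation and the phase transition for testing}

\begin{theorem}[Normality]\label{thm:clt}
Assume (G1)--(G2), and assume either (SP1) or Case (S). Then $U_n/\sqrt{\Var(U_n)}$ and $\SNR\cdot(\hat\rho^*-\rho)$ converge in law to $\mathcal N(0,1)$.
\end{theorem}

Let $\widehat\SNR=Q_a/\widehat V_n^{1/2}$. The LCR test rejects $\rho=\rho_0$ when $\widehat\SNR\cdot|\hat\rho^*-\rho_0|$ exceeds the two-sided normal critical value.

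\begin{theorem}\label{thm:test}
Under the assumptions of Theorem \ref{thm:clt}, the following hold.
\begin{itemize}
\item[(a)] $\widehat V_n/V_n\to1$ and $\widehat\SNR/\SNR\to1$ in probability, and $\widehat\SNR\cdot(\hat\rho^*-\rho)\to\mathcal N(0,1)$ in law.
\item[(b)] If $\rho=\rho_0$, the rejection probability tends to the nominal level. If $\SNR\cdot|\rho-\rho_0|\to\infty$, it tends to $1$.
\item[(c)] In Case (S), both conclusions remain true with $\sum_{i\ne j}2\hat r_{ij}^2A^{11}_{ij}$ in place of $\widehat V_n$.
\end{itemize}
\end{theorem}

Thus the test succeeds when $|\rho-\rho_0|/\sqrt{r_n}\to\infty$. By Theorem \ref{thm:lb}, when $|\rho-\rho_0|/\sqrt{r_n^-}\to0$ there is a null parameter that no test can separate from $\theta$. The two thresholds have the same order in Case (S), and also whenever $pq\asymp\omega$. This is the phase transition of FJTY.

{\bf Remark 4}. For Theorem 6 in Case (L), FJTY assume
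\[
\min\{\mu_{\min}/\mu_{\max},\,\nu_{\min}/\nu_{\max}\}\,H/\log n\to\infty .
\]
This implies (SP1), because $pq\ge\mu_{\min}\nu_{\min}/H^2$. Their statement does not repeat the general condition $H\to\infty$, which we read as standing. It cannot simply be dropped. The choice $\mu_i=\nu_i=n^{-3/4}$, $\lambda=n^{5/4}$ meets their other hypotheses in Case (S), but then $\E Q_b\le n^{-1/2}$, so $Q_b=0$ with probability tending to one.

\section{Proofs}\label{sec:proof}

\subsection{The corner-cost lemma}

Fix a type $\tau\in\{a,b\}$, and put $g_a=g$ and $g_b=g/\lambda$. Let $S$ be a nonempty set of sides, and let $\bar S$ be the set of corners they touch. A {\it labeling} is an injective map $z$ from $\bar S$ to the nodes. Once the ends of a side $e$ carry nodes, we write $A_e,\Omega_e,\tO_e,W_e$ for the corresponding entries, with the superscript that $e$ has in $Q_\tau$. Put $W_S(z)=\prod_{e\in S}W_e$ and $\tO_S(z)=\prod_{e\in S}\tO_e$.

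\begin{lemma}\label{lem:orth}
For any real numbers $\phi(z)$ indexed by the labelings of $\bar S$,
\[
\E\Big(\sum_z\phi(z)W_S(z)\Big)^2\le24\sum_z\phi(z)^2\,\tO_S(z).
\]
\end{lemma}

\begin{proof}
Group the labelings by the set of nodes they use. If $z$ and $z'$ lie in different groups, some dyad occurs exactly once in $W_S(z)W_S(z')$, so this product has mean zero. Each group has at most $4!$ members. Apply Cauchy--Schwarz within each group, and use $\E W_S(z)^2=\prod_{e\in S}\Var(A_e)\le\tO_S(z)$.
\end{proof}

Let $F_S(z)$ be the sum of $\prod_{e\notin S}\tO_e$ over all assignments of nodes, distinct or not, to the corners outside $\bar S$. Define
\[
B_S=g_\tau^{-2}\sum_zF_S(z)^2\,\tO_S(z).
\]

\begin{lemma}\label{lem:cost}
Suppose $\delta\le1\le H$. Unless $S$ consists of a single drawn side,
\[
B_S\le(\delta^2+1/H)\,r_n .
\]
\end{lemma}

\begin{proof}
In a product of $\tO_e$'s, an arrow gives a factor $\mu$ to its tail and a factor $\nu$ to its head. The double edge gives $\eta$ to both ends, together with a scalar $\lambda$. A blank side gives nothing. For either type, the four sides together give the corners the weights
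\[
(w_1,w_2,w_3,w_4)=(\eta,\eta,\nu,\mu),\qquad\text{with}\quad \prod_v\|w_v\|_1=H^2MN .
\]
Let $u_v\in\{1,\mu,\nu,\eta\}$ be the part of $w_v$ that comes from sides in $S$. Apart from the scalar $\lambda$,
\[
\tO_S(z)=\prod_{v\in\bar S}u_v(z_v),\qquad
F_S(z)=\prod_{v\in\bar S}\frac{w_v(z_v)}{u_v(z_v)}\ \prod_{v\notin\bar S}\|w_v\|_1 .
\]
Dropping the requirement that $z$ be injective, we obtain
\begin{equation}\label{product}
B_S\le\lambda^{-\mathbf 1\{S\text{ contains the double edge}\}}\prod_{v\in\bar S}\frac{\|w_v^2/u_v\|_1}{\|w_v\|_1^2}.
\end{equation}
Call the factor at $v$ the {\it cost} of $v$. By (\ref{basic}) and $\mu_{\max},\nu_{\max}\le\delta$, the possible costs are
\[
\begin{array}{c|cccc}
 & u_v=\eta & u_v=\mu & u_v=\nu & u_v=1\\ \hline
w_v=\eta & 1/H & q & p & \le\delta\min\{p,q\}\\
w_v=\mu & & 1/M\le q & & \le\delta q\\
w_v=\nu & & & 1/N\le p & \le\delta p
\end{array}
\]
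In particular, every cost is at most $1/H\le1$. There are three cases.

{\it All sides of $S$ are blank.} Pick one of them. Whether it is $23$, $34$ or $41$, one end costs at most $\delta p$ and the other at most $\delta q$. Hence $B_S\le\delta^2pq$.

{\it $S$ contains the double edge.} Then $|S|\ge2$ by assumption, so $|\bar S|\ge3$. Hence $B_S\le1/(\lambda H^3)=1/(mH)$.

{\it $S$ contains an arrow but no double edge.} The arrows in $S$ form disjoint directed paths. The first corner of such a path has $u_v=\mu$ and costs at most $q$. Its last corner has $u_v=\nu$ and costs at most $p$. Again $|\bar S|\ge3$, so $B_S\le pq/H$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:snr}}

For arrays $f,h$ indexed by $i\ne j$, write
\[
L(f,h)=\sum_{i\ne j}(f_{ij}W^{11}_{ij}+h_{ij}W^{10}_{ij}),\qquad
V(f,h)=\sum_{i\ne j}(2f_{ij}^2\Omega^{11}_{ij}+h_{ij}^2\Omega^{10}_{ij}).
\]
Thus $V_n=V(r,s-\lambda t)$.

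\medskip\noindent{\it Step 1: Means and coefficients.}
We have $1-3\delta^2\le K_{ij}\le1$. The sums $M,N,H$ diverge and their terms are at most $1$, so deleting at most three terms changes each of them by a factor $1+o(1)$. Summing (\ref{cancel}) one index at a time gives (a). In the same way, uniformly in $i\ne j$,
\begin{equation}\label{coef}
r_{ij}\sim MN,\qquad s_{ij}\sim m,\qquad
\lambda t_{ij}\sim\lambda(\mu_jHN+\nu_iMH+\nu_i\mu_jMN)=m\,\zeta_{ij},
\end{equation}
where $1+\zeta_{ij}=(1+M\nu_i/H)(1+N\mu_j/H)$.

\medskip\noindent{\it Step 2: Linearization.}
Substitute $A_e=\Omega_e+W_e$ in $Q_\tau$ and expand. This gives
\[
Q_\tau-\E Q_\tau=\sum_{S\ne\emptyset}\sum_z\phi_S(z)W_S(z),
\]
where $\phi_S(z)$ is the sum of $\prod_{e\notin S}\Omega_e$ over the injective extensions of $z$ to all four corners. Clearly $0\le\phi_S\le F_S$. The terms in which $S$ is a single drawn side add up to $L(r,s)$ for type $a$, since $s$ is symmetric, and to $L(0,t)$ for type $b$. By Lemmas \ref{lem:orth} and \ref{lem:cost}, each other term has second moment $o(g_\tau^2r_n)$. Hence
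\begin{equation}\label{linear}
\begin{gathered}
Q_a-\E Q_a=L(r,s)+R_a,\qquad \lambda(Q_b-\E Q_b)=L(0,\lambda t)+R_b,\\
\E R_a^2+\E R_b^2=o(g^2r_n).
\end{gathered}
\end{equation}

\medskip\noindent{\it Step 3: Variance of a linear form.}
The form $L(f,h)$ is the sum over $i<j$ of the independent variables $\xi_{ij}-\E\xi_{ij}$, where
\[
\xi_{ij}=(f_{ij}+f_{ji})A^{11}_{ij}+h_{ij}A^{10}_{ij}+h_{ji}A^{10}_{ji}.
\]
Since $\PP(\xi_{ij}\ne0)\le3\delta^2$, Cauchy--Schwarz gives $(\E\xi_{ij})^2\le3\delta^2\E\xi_{ij}^2$. The three indicators are mutually exclusive, so $\xi_{ij}^2$ has no cross terms. Also $(r_{ij}+r_{ji})^2\sim2r_{ij}^2+2r_{ji}^2$ by (\ref{coef}). Therefore
\begin{equation}\label{varL}
\Var\,L(f,h)=(1+o(1))V(f,h)\qquad\text{for $f\in\{0,r\}$ and any $h$.}
\end{equation}

\medskip\noindent{\it Step 4: Evaluation.}
By (\ref{coef}), $V(r,0)\sim2M^2N^2m=2g^2/m$. Moreover, for $d=0,1,2$,
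\[
\Sigma_d:=g^{-2}\sum_{i\ne j}s_{ij}^{2-d}(\lambda t_{ij})^d\,\Omega^{10}_{ij}\sim\omega^2\sum_{i\ne j}\mu_i\nu_j\zeta_{ij}^d .
\]
Including the terms $i=j$ increases the right side by at most
\[
\sum_i\eta_i\Big(\frac1M+\frac{\nu_i}H\Big)^2\Big(\frac1N+\frac{\mu_i}H\Big)^2
\le4\Big(H\omega^2+\frac p{M^2}+\frac q{N^2}+\frac{\eta_{\max}^2}{H^3}\Big)\le\frac{16r_n}H ,
\]
where we used (\ref{basic}) and $\eta_{\max}^2\le1/\lambda$. With these terms included, the right side equals $\omega\,\E\zeta_{IJ}^d$ for independent random nodes $I,J$ with laws $\mu/M$ and $\nu/N$. The variables $M\nu_I/H$ and $N\mu_J/H$ have mean $1$, and their second moments are $Mq$ and $Np$. So $\E\zeta_{IJ}=3$ and $\E\zeta_{IJ}^2=(3+Mq)(3+Np)-7=\kappa/\omega+2$. By (\ref{basic}),
\begin{equation}\label{kappa}
7\omega\le pq+6\omega\le\kappa\le7pq .
\end{equation}
It follows that $(\Sigma_0,\Sigma_1,\Sigma_2)=(\omega,\,3\omega,\,\kappa+2\omega)+o(r_n)$. Together with (\ref{linear}) and (\ref{varL}), this gives the following identities, each up to an error $o(g^2r_n)$:
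\begin{equation}\label{three}
\begin{aligned}
\Var(Q_a)&=V(r,s)=g^2(2/m+\omega),\\
\Var(\lambda Q_b)&=V(0,\lambda t)=g^2(\kappa+2\omega),\\
\Var(U_n)&=V_n=g^2(2/m+\kappa-3\omega).
\end{aligned}
\end{equation}

By (\ref{kappa}), $r_n\le\sigma_n^2\le9r_n$. This proves (b) and (d). For the last sentence of (d), note that bounded $\alpha_i,\beta_i$ give $m\asymp n^2\exp(\rho+2\gamma)$ and $1/(pq)\asymp n^2\exp(\gamma)$.

The first ratio in (c) is $(2/m+\kappa-3\omega)/(2/m+\kappa+3\omega)+o(1)$. The bounds $2/5$ and $4/9$ follow from $\kappa\ge7\omega$. The rest of (c) is read off from (\ref{three}), since $\kappa\asymp pq$. \qed

\subsection{Proof of Theorem \ref{thm:ub}}

Let $X_\tau=Q_\tau/\E Q_\tau$. Whenever both counts are positive,
\begin{equation}\label{logs}
\hat\rho-\rho=\log X_a-\log X_b,\qquad X_a-X_b=U_n/\E Q_a .
\end{equation}
It remains to show that $X_a$ and $X_b$ are rarely small.

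There is a partition of the nodes into three groups, each carrying a fraction $1/3+o(1)$ of each of $M,N,H$. Indeed, assign the nodes to the groups independently and uniformly. The $\mu$-mass of a group has mean $M/3$ and variance at most $\sum_i\mu_i^2\le M=o(M^2)$, and the same holds for $\nu$ and $\eta$. By Chebyshev's inequality, some assignment works. Fix it.

The network inside a group is again of the form (\ref{model}) and satisfies (G1)--(G2). Its value of $r_n$ is at most $81+o(1)$ times that of the whole network. By Theorem \ref{thm:snr}(a) and (\ref{three}), its count of type $\tau$ has mean $\sim\E Q_\tau/81$ and variance at most $Cr_n(\E Q_\tau)^2$. So this count is below $\E Q_\tau/100$ with probability at most $Cr_n$. The three counts are independent, and $Q_\tau$ is at least as large as each of them. Hence
\[
\PP(X_\tau<1/100)\le Cr_n^3 .
\]

By (\ref{range}), truncation does not increase the error, and $|\hat\rho^*-\rho|\le4\log n$ always. The logarithm is $100$-Lipschitz on $[1/100,\infty)$, so (\ref{logs}) gives
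\[
\E(\hat\rho^*-\rho)^2\le10^4\,\frac{\Var(U_n)}{(\E Q_a)^2}+Cr_n^3\log^2n .
\]
The last term is at most $Cr_n$, and Theorem \ref{thm:snr} completes the proof. \qed

\subsection{Proofs of Theorems \ref{thm:lb} and \ref{thm:minimax}}

We use Le Cam's two-point method \citep[see][Chapter 2]{Tsybakov}. Suppose the reciprocities of $\theta$ and $\theta'$ differ by $h$, and an estimator $T$ has mean squared error at most $R$ at both. Writing $\chi^2=\chi^2(\PP_{\theta'},\PP_\theta)$, Cauchy--Schwarz gives
\begin{equation}\label{lecam}
|h|\le\E_{\theta'}|T-\rho'|+\E_{\theta'}|T-\rho|\le2\sqrt{(1+\chi^2)R}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:lb}]
Multiply a law by a constant $x$ on an event of probability $\pi$, where $|\log x|\le|h|\le1$, and renormalize. The $\chi^2$-divergence of the new law from the old one is
\[
\frac{\pi(1-\pi)(x-1)^2}{(1+\pi(x-1))^2}\le Ch^2\pi .
\]
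The quantity $1+\chi^2$ is multiplicative over independent dyads. So if we modify each dyad in this way, on events of probabilities $\pi_{ij}$, then $1+\chi^2\le\exp(Ch^2\sum_{i<j}\pi_{ij})$. Consider two perturbations.
\begin{itemize}
\item[(i)] Replace $\rho$ by $\rho+h$. This changes only the weight of the state $11$, so $\sum\pi_{ij}\le m$.
\item[(ii)] Replace $(\rho,\gamma)$ by $(\rho+h,\gamma-h/2)$. This changes only the weights of the states $10$ and $01$, by a common factor, so $\sum\pi_{ij}\le MN$.
\end{itemize}
Since $\min\{m,MN\}=1/r_n^-$, one of them gives the first claim. The second follows from (\ref{lecam}).
\end{proof}

FJTY phrase this lower bound with a supremum over $\lambda\in[n^{-2},n^2]$. By (\ref{range}), both of our parameters lie in that range. If $\gamma$ is to be held fixed as well, apply (i) at $\lambda=n^{-2}$ with $h=1$. There $m\le1$, and (\ref{lecam}) gives a constant lower bound.

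\begin{proof}[Proof of Theorem \ref{thm:minimax}]
Every sequence $\theta_n\in\Theta(\eps_n)$ satisfies the assumptions of Theorem \ref{thm:ub}. Applying it to a nearly worst-case sequence gives $R_n(\hat\rho^*)\le C\eps_n$.

For the lower bound, take $\mu_i=\nu_i=1/\Lambda$ for all $i$. Then $M=N$, $H=n/\Lambda^2$, $pq=(\Lambda/n)^2$ and $\sqrt\lambda\,\eta_{\max}=\sqrt m/n$. For large $n$, this parameter belongs to $\Theta(\eps_n)$ whenever
\begin{equation}\label{mrange}
1/\eps_n\le m\le n^2/\Lambda^2=(1+\Delta_n)/\eps_n .
\end{equation}
Start from $m=1/\eps_n$ and apply perturbation (i) with $h=\min\{\sqrt{\eps_n},\log(1+\Delta_n)\}$. Both parameters satisfy (\ref{mrange}), and $\chi^2\le C$. By (\ref{lecam}), $R_n^*\ge ch^2\ge c\min\{\eps_n,\Delta_n^2\}$.

It remains to show that $R_n^*\le C\Delta_n^2$, and we may assume $\Delta_n\le1/4$. Every $\theta\in\Theta(\eps_n)$ satisfies (\ref{mrange}). It also satisfies $M,N\le n/\Lambda$ and $MN\ge1/(pq)\ge1/\eps_n$, so $M,N\ge(1-\Delta_n)n/\Lambda$. Summing $(1-\Lambda\mu_i)(1-\Lambda\nu_i)\ge0$ over $i$ gives $\Lambda^2H\ge(1-2\Delta_n)n$, while $\Lambda^2H\le n$. Thus $\rho=\log m-2\log H$ lies in a known interval of length at most $C\Delta_n$. A constant estimator therefore has risk at most $C\Delta_n^2$.
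\end{proof}

\subsection{Proofs of Theorems \ref{thm:clt} and \ref{thm:test}}

Let $h^\circ=0$ in Case (S), and let $h^\circ=s-\lambda t$ otherwise. We claim that
\begin{equation}\label{small}
V(0,s-\lambda t-h^\circ)=o(V_n),\qquad V(r,h^\circ)\sim V_n,\qquad
\max_{i\ne j}\,(r_{ij}+|h^\circ_{ij}|)=o(\sqrt{V_n}).
\end{equation}
Recall that $V_n\asymp g^2r_n$. The first two statements are trivial outside Case (S). In Case (S), they follow from Step 4, because $pq=o(r_n)$. For the third, $r_{ij}/g\sim1/m\le r_n=o(\sqrt{r_n})$. Under (SP1), moreover, (\ref{coef}) and (\ref{basic}) give
\[
\frac{s_{ij}+\lambda t_{ij}}g\sim\Big(\frac1M+\frac{\nu_i}H\Big)\Big(\frac1N+\frac{\mu_j}H\Big)\le\frac{4\mu_{\max}\nu_{\max}}{H^2}=o(\sqrt{r_n}).
\]

\begin{proof}[Proof of Theorem \ref{thm:clt}]
By (\ref{linear}), (\ref{varL}) and (\ref{small}), $U_n=L(r,h^\circ)+o_P(\sqrt{V_n})$. The form $L(r,h^\circ)$ has variance $\sim V_n$. It is a sum of independent centered variables, uniformly bounded by $o(1)$ times its standard deviation. Lindeberg's theorem says that any such sum, once standardized, converges in law to $\mathcal N(0,1)$. This proves the first claim.

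By (\ref{three}), $X_a\to1$ and $X_b\to1$ in probability. So (\ref{logs}) and the mean value theorem give $\hat\rho-\rho=(1+o_P(1))U_n/\E Q_a$. Finally, $\PP(\hat\rho^*=\hat\rho)\to1$ by (\ref{range}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}]
Define a random seminorm on pairs of arrays by
\[
\|f,h\|^2=\sum_{i\ne j}(2f_{ij}^2A^{11}_{ij}+h_{ij}^2A^{10}_{ij}).
\]
Then $\widehat V_n=\|\hat r,\hat s-\hat\lambda\hat t\,\|^2$, and $\E\|f,h\|^2=V(f,h)$ for nonrandom $f,h$.

By (\ref{small}), $\|r,h^\circ\|^2$ is a sum over dyads of independent nonnegative variables, uniformly bounded by $o(V_n)$, with total mean $\sim V_n$. Its variance is therefore $o(V_n^2)$. Using the first part of (\ref{small}) as well, we get
\begin{equation}\label{oracle}
\|r,h^\circ\|^2/V_n\to1\quad\text{and}\quad\|r,s-\lambda t\|^2/V_n\to1\qquad\text{in probability.}
\end{equation}
Next we show that
\begin{equation}\label{plug}
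\E\|\hat r-r,0\|^2+\E\|0,\hat s-s\|^2+\lambda^2\,\E\|0,\hat t-t\|^2=o(V_n).
\end{equation}

Let $f$ be $r$, $s$, or one of the three summands of $t$, and let $\hat f$ be its empirical version. Each such $f$ belongs to a type $\tau$ and a drawn side $e$, in the following sense. Put the nodes $i,j$ at the ends of $e$, with $i$ at the tail if $e$ is an arrow. Then $\hat f_{ij}$ is the sum, over injective placements of the other two corners, of the product of $A_{e'}$ over the other drawn sides $e'$. In particular, $\hat f_{ij}$ is independent of the dyad $\{i,j\}$, so
\[
\E\sum_{i\ne j}A_e\,(\hat f_{ij}-f_{ij})^2=\sum_{i\ne j}\Omega_e\,(\E\hat f_{ij}-f_{ij})^2+\sum_{i\ne j}\Omega_e\Var(\hat f_{ij}).
\]
The terms of $\E\hat f_{ij}$ and $f_{ij}$ differ only by factors $\Omega^{00}=1+o(1)$. So the first sum on the right is $o(1)\sum\Omega_ef_{ij}^2$, which is $o(g_\tau^2r_n)$ by (\ref{three}).

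For the second sum, expand as in Step 2:
\[
\hat f_{ij}-\E\hat f_{ij}=\sum_S\sum_z\phi'_S(z)\,W_{S\setminus\{e\}}(z),\qquad 0\le\phi'_S\le F_S .
\]
Here $S$ ranges over the sets of two or more drawn sides that contain $e$, and $z$ ranges over the labelings of $\bar S$ that put $i,j$ on $e$ as above. The bound on $\phi'_S$ holds because $\tO^{00}=1$. Given $i,j$, the labeling $z$ is determined by its values on the corners of $S\setminus\{e\}$, so Lemma \ref{lem:orth} applies to that set. Multiplying the resulting bound by $\Omega_e\le\tO_e$ and summing over $i,j$ gives
\[
\sum_{i\ne j}\Omega_e\Var(\hat f_{ij})\le Cg_\tau^2\sum_SB_S=o(g_\tau^2r_n),
\]
by Lemma \ref{lem:cost}. This proves (\ref{plug}).

Now $\hat\lambda/\lambda=X_a/X_b\to1$ in probability, and $\|0,\lambda\hat t\,\|=O_P(\sqrt{V_n})$ by (\ref{three}) and (\ref{plug}). Hence $\|0,(\hat\lambda-\lambda)\hat t\,\|=o_P(\sqrt{V_n})$. The triangle inequality, (\ref{oracle}) and (\ref{plug}) now give $\widehat V_n/V_n\to1$ in probability. In Case (S), where $h^\circ=0$, they also give $\|\hat r,0\|^2/V_n\to1$ in probability.

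All remaining claims follow from $X_a\to1$, Theorem \ref{thm:clt} and Slutsky's lemma, on writing $\hat\rho^*-\rho_0=(\hat\rho^*-\rho)+(\rho-\rho_0)$.
\end{proof}

\section{Discussion}\label{sec:disc}

The corner costs explain the two regimes of the rate $r_n$. A double edge costs $1/(\lambda H^2)$, and the middle arrow of the directed path costs $pq$. Each outer arrow costs at most $pq$ and affects only the constant. Everything else is of smaller order. The product bound (\ref{product}) does not use the length of the cycle, so it may help with the longer cycles that FJTY leave for future study. We have not considered dense networks, where (G1) fails and the blank sides contribute to the leading term. Nor have we addressed the gap between $r_n$ and $r_n^-$ in Case (L) when $\omega=o(pq)$.

\end{document}
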